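\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cL{{\mathcal L}}
\def\cK{{\mathcal K}}
\def\cX{{\mathcal X}}
\def\cW{{\mathcal W}}
\def\ol#1{\overline{#1}}

\title{The ramification filtrations of one-point $PSL_2(q)$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$, and suppose that the simple group $PSL_2(q)$ has a nontrivial cyclic $p$-Sylow subgroup. We determine exactly which inertia groups and higher ramification filtrations occur for $PSL_2(q)$-covers of $\PP^1_k$ with one branch point. When $p\nmid q$, every locally possible filtration of conductor greater than $2$ occurs, with a single exception for $PSL_2(8)$ in characteristic $3$.
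\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A \emph{one-point $G$-cover} is a connected $G$-Galois cover of $\PP^1_k$ branched only at $\infty$. By Raynaud's theorem (\cite{Ra1}), such a cover exists precisely when $G$ is \emph{quasi-$p$}, that is, generated by its $p$-Sylow subgroups. Abhyankar's inertia conjecture (\cite{Ab}) concerns the inertia groups of these covers. For $G$ simple, it says that every subgroup $P\rtimes\Z/m$, with $P$ a nontrivial $p$-group and $p\nmid m$, is an inertia group. A finer problem is to find all the higher ramification filtrations that occur, and with them all the genera. Deformation can make a filtration larger, so the difficulty lies with the small ones.

We solve this problem for $G=PSL_2(q)$ whenever the $p$-Sylow subgroups are cyclic. The closest earlier results are for $q$ prime. Bouw and Pries (\cite{BP}) proved the inertia conjecture for $q=p\geq5$. For $q\ne p$, they realized $\Z/p$ and the dihedral group $D_p$ when $p\geq 7$ divides $|G|$ exactly once. For all $p\ge7$ dividing $q^2-1$, Obus (\cite[Corollaries 3.6 and 4.5]{Ob}) realized $\Z/p^r$ and $D_{p^r}$ with all sufficiently large filtrations, the bound being explicit only for $r=1$. He left open the other cyclic inertia groups and the determination of the smallest filtrations (\cite[Remarks 3.8 and 4.6]{Ob}). For other groups, see \cite{MP,DK,Bi} and the survey \cite{HOPS}.

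If the inertia group $I$ has $p$-Sylow subgroup $\Z/p^r$, then its filtration is encoded by the sequence $\Sigma=(u_1,\dots,u_r)$ of positive upper jumps, and $u_r$ is called the \emph{conductor}. For $I\subset G$, the pair $(I,\Sigma)$ is \emph{admissible} if it comes from an extension of $k((1/z))$. This is an explicit condition (\S\ref{Sadm}). The pair \emph{occurs} if it comes from a one-point $G$-cover. Let $\FF_I\subseteq\FF_q$ be the field generated by the traces of the preimage of $I$ in $SL_2(q)$.

\begin{theorem}\label{Tmain}
Let $q\geq4$ be a prime power, let $p$ be an odd prime dividing $q^2-1$, and let $G=PSL_2(q)$. An admissible pair $(I,\Sigma)$ occurs if and only if one of the following holds.
\begin{itemize}
\item[(a)] $u_r>2$ and $(p,q,I,\Sigma)\neq(3,8,D_3,(\frac52))$.
\item[(b)] $u_r=2$ and $\FF_I=\FF_q$; moreover, if $I\cong\Z/p$, then $q$ is odd and $p\neq3$.
\item[(c)] $u_r=\frac32$ and $\FF_I=\FF_q$; moreover, if $p=5$, then $q=4$.
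\end{itemize}
\end{theorem}

This contains the inertia conjecture for these groups. In the setting of \cite{Ob}, it reads as follows.

\begin{corollary}
If $q$ is prime and $p\geq7$ divides $q^2-1$, then an admissible pair occurs if and only if $u_r>1$. The least filtration is $(\frac32)$ for $D_p$ and $(2)$ for $\Z/pm$. For $r\geq2$, it is $(\frac12,\frac p2,\dots,\frac{p^{r-1}}2)$ for $D_{p^r}$ and $(1,p,\dots,p^{r-1})$ for $\Z/p^rm$.
\end{corollary}

The only other case with nontrivial cyclic $p$-Sylow subgroups is $q=p$, where the answer is different. For $\sigma\in\Q$, let $\langle\sigma\rangle\in(0,1]$ be congruent to $\sigma$ modulo $\Z$.

\begin{theorem}\label{Tdef}
Let $p\geq5$ and $G=PSL_2(p)$. An admissible pair $(I,(\sigma))$ occurs if and only if $\sigma\geq\frac{p+1}2\langle\sigma\rangle$.
\end{theorem}

We do not treat the cases with noncyclic Sylow subgroups, namely $p=2$ and $q=p^n$ with $n\geq2$.

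To prove Theorem \ref{Tmain}, we view covers as local systems of rank two. Those of conductor at most $2$ are rigid in the sense of Katz (\cite{Ka2}) and come from the Fourier transform (\S\ref{Srigid}). In \S\ref{Shigher} we patch them into Artin--Schreier--Witt covers near critical points, in the way that the Airy and Weber equations are used at turning points in the WKB method. This leaves conductor $\frac52$ in characteristic $3$, which we settle in \S\ref{Sthree} by comparing two degenerations of one family. Theorem \ref{Tdef} is proved independently in \S\ref{Sdef}.

\section{Preliminaries}

Notation: Until \S\ref{Sdef}, $p$ is odd, $q=\ell^n\geq4$ with $\ell$ prime, $G=PSL_2(q)$, and
\[
q-\epsilon=p^ah,\qquad \epsilon=\pm1,\quad a\geq1,\quad p\nmid h .
\]
We put $\Lambda=\ol\FF_\ell$, and $\mu_N$ is the group of $N$th roots of unity in $\Lambda$. The dihedral group $D_N$ has order $2N$. The coordinate on $\A^1$ is $z$.

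\subsection{Admissible pairs}\label{Sadm}
By Dickson's classification (\cite[II, 8.27]{Hu}), a possible inertia group is either $D_{p^r}$ or $\Z/p^rm$, where $1\le r\leq a$ and $m$ divides $h/\gcd(2,q-1)$. By \cite[Theorem 1.1]{OP}, a sequence of positive numbers $u_i$ is admissible exactly when:
\begin{itemize}
\item all $u_i$ lie in $\Z$ if $I$ is cyclic, and in $\frac12+\Z$ if $I$ is dihedral;
\item with $u_0=0$, for each $i\geq1$ either $u_i=pu_{i-1}$, or $u_i>pu_{i-1}$ and $p\nmid 2u_i$.
\end{itemize}
A pair that occurs over an algebraically closed extension of $k$ also occurs over $k$: spread the cover out over a $k$-variety and take a general closed fiber.

We also use Dickson's classification in the following form. An irreducible finite quasi-$p$ subgroup of $SL_2(\Lambda)$ is conjugate to $SL_2(\FF)$, where $\FF$ is the field generated by its traces, unless its image in $PSL_2(\Lambda)$ is $A_4$ or $A_5$.

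\begin{lemma}\label{Lnum}
Let $\zeta\in\Lambda^\times$ have order $ph$. Then $\zeta+\zeta^{-1}$ generates $\FF_q$, unless $p=3$ and $q\in\{4,8\}$. In these two cases $h=1$.
\end{lemma}

\begin{proof}
Suppose $\zeta+\zeta^{-1}\in\FF_{q_0}$, where $q=q_0^d$ with $d$ prime. Then $b\equiv1\pmod{ph}$ for one of $b=\pm q_0$, and $b^d=\epsilon q$. So $N=|(b^d-1)/(b-1)|$ is a power of $p$. As $v_p(N)=v_p(d)$, either $N=1$ or $N=d=p$. If $d=2$, this forces $b=-2$. If $d$ is odd, then $N\geq(2^d+1)/3\geq d$, with equality throughout only for $d=3$ and $b=-2$.
\end{proof}

\subsection{Witt vectors}
A Witt vector $F=(f_1,\dots,f_r)$ of functions defines a class in $H^1(-,\Q_p/\Z_p)$. The shift $VF=(0,f_1,\dots,f_r)$ has the same class, and we write $F\sim F'$ for equality of classes. Fixing an embedding $\Q_p/\Z_p\subset\Lambda^\times$, we obtain a rank one sheaf $\cL(F)$. In length two, with $[f]=(f,0)$, we have
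\begin{equation}\label{Eadd}
[f+g]=[f]+[g]+V\Big(\frac{(f+g)^p-f^p-g^p}{p}\Big).
\end{equation}
A class over $k((1/x))$ has a unique \emph{reduced} representative (up to shifts), whose entries are polynomials in $x$ involving only exponents prime to $p$. The class therefore extends uniquely to the affine $x$-line. If $f_1\neq0$, its upper jumps are $u_i=\max(\deg f_i,pu_{i-1})$; see \cite{OP}.

Serre's map (\cite{Se})
\[
\omega(F)=\sum_{i=1}^r f_i^{\,p^{r-i}-1}df_i
\]
is additive, is unchanged by $V$, and vanishes on the image of Frobenius.

\subsection{Local systems}
A \emph{local system} will mean a lisse $\Lambda$-sheaf of rank two with trivial determinant. Its \emph{trace field} is generated by the traces of its (finite) monodromy group. A semisimple local system is defined over its trace field. Since $H^i(\pi_1(\A^1),\Z/2)=0$ for $i=1,2$, a homomorphism $\pi_1(\A^1)\to PSL_2(\Lambda)$ lifts uniquely to $SL_2(\Lambda)$. Thus one-point $G$-covers come from local systems on $\A^1$ with monodromy group $SL_2(q)$.

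Fix a compatible system of roots of unity in $k$. For $\chi\in\Lambda^\times$ of order prime to $p$, let $\cK_\chi(f)$ be the pullback by $f$ of the Kummer sheaf with monodromy $\chi$ at $0$. A nontrivial local system on $\A^1$ is wildly ramified at $\infty$, and its inertia group normalizes the torus containing the wild inertia. So at $\infty$ it has one of the forms
\begin{align}
&L\oplus L^{-1}, &&L=\cL(F)\otimes\cK_\chi(z),\label{Ecyc}\\
&\pi_*L, &&L=\cL(F)\otimes\cK_{-1}(x),\quad \pi(x)=x^2=z,\label{Edih}
\end{align}
where $F$ is reduced, and is odd in $x$ in the second case. In \eqref{Ecyc}, the projective inertia group is $\Z/p^rm$, where $m$ is the order of $\chi^2$, and the jumps are those of $F$. In \eqref{Edih}, it is $D_{p^r}$, and the jumps are half those of $F$.

\subsection{Patching}\label{Spatch}
Let $K$ be an algebraic closure of $k((t))$, with $|t|<1$. Rigid spaces are taken over a finite extension of $k((t))$, which we enlarge freely. In particular, constant Witt vectors have trivial class. So do Witt vectors on an affinoid whose entries have norm less than $1$. We use standard facts on rigid \'etale covers, as in \cite[\S3]{Ra1}.

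Let $B=\{|w|\leq1\}\subset\A^1_K$ be a closed disc, let $B^+$ be a slightly larger open disc, and put $\partial B=B^+\setminus B$. Pullback along $k[w]\to\mathcal O(B)$ is fully faithful on finite \'etale covers. Its image consists of the covers that are \'etale over the formal model of $B$. An isomorphism over $B$ between \'etale covers of $B^+$ extends to $B^+$, after shrinking. In particular, if the entries of a Witt vector on $B^+$ are bounded by $1$ on $B$, then its class depends only on its reduction.

A sheaf has \emph{tail} $\ol E$ on $B$ if it is isomorphic on $B^+$ to the pullback of the lisse sheaf $\ol E$ on $\A^1_k$. Elements of $k((1/w))$ converge on $\partial B$. So on $\partial B$ the sheaf is given by the same formula as $\ol E$ at $\infty$.

\begin{lemma}\label{Lpatch}
Let $B_1,\dots,B_j$ be disjoint closed discs with complement $U$, and let $E_0$ be a lisse $\Lambda$-sheaf on a dense open subscheme of $\A^1_K$. Suppose given lisse sheaves $\ol E_i$ on $\A^1_k$, and isomorphisms of their pullbacks with $E_0$ on $\partial B_i$. These glue to an algebraic sheaf $E$ that equals $E_0$ on $U$ and has tails $\ol E_i$. Its monodromy group contains those of the $\ol E_i$. If $E_0$ and the $\ol E_i$ are defined over $\FF_q$, then the isomorphisms can be chosen so that $E$ is too.
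\end{lemma}

\begin{proof}
The corresponding torsors glue to a finite cover of the rigid projective line, which is algebraic by GAGA. The claim on monodromy follows from full faithfulness. Finally, $\FF_q$-representations that are isomorphic over $\Lambda$ are isomorphic over $\FF_q$.
\end{proof}

If all the pieces have trivial determinant, then so does $E$, since each $\partial B_i$ is connected.

\section{Rigid one-point covers}\label{Srigid}

\begin{lemma}\label{Lrigid}
Let $E$ be a nontrivial local system on $\A^1$ of conductor $\sigma$.
\begin{itemize}
\item[(i)] We have $\dim H^1(\A^1,E)=2\sigma-2$. If $\sigma<\frac32$, then $E$ is decomposable.
\item[(ii)] Suppose $E$ is irreducible and $\sigma\in\{\frac32,2\}$. Then every local system with the same local monodromy at $\infty$ is isomorphic to $E$, and the trace field of $E$ is generated by the traces of this local monodromy.
\end{itemize}
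\end{lemma}

\begin{proof}
(i) The sheaf $E$ has no invariants and has Swan conductor $2\sigma$. The dimension is thus given by the Grothendieck--Ogg--Shafarevich formula, and $\sigma\geq1$. If $\sigma=1$, take $F$ as in \eqref{Ecyc}. Then $E\otimes\cL(-F)$ has Euler characteristic $1$, and hence a nonzero section. So $E$ is an extension of $\cL(-F)$ by $\cL(F)$. It splits because $H^1(\A^1,\cL(2F))=0$.

(ii) This is Katz's argument (\cite{Ka2}). If $E'$ has the same local monodromy, then $\mathcal Hom(E,E')$ has rank $4$ and Swan conductor $2\sigma$, and its inertia invariants have dimension $2\sigma-2$. Its direct image on $\PP^1$ has Euler characteristic $2$, so $H^0$ or $H^2$ is nonzero. This gives a nonzero map between $E$ and $E'$ in one direction, which must be an isomorphism. For the last claim, apply this to the Galois conjugates of $E$.
\end{proof}

\begin{lemma}\label{Lexist}
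Every local monodromy \eqref{Edih} of conductor $\frac32$ comes from an irreducible local system on $\A^1$. A local monodromy \eqref{Ecyc} of conductor $2$ does so if and only if $\chi\neq1$.
\end{lemma}

We call these the \emph{Airy} and \emph{Weber} systems, respectively.

\begin{proof}
The vectors in question are $\alpha z^2+\beta z$ in conductor $2$. In conductor $\frac32$ they are $\alpha x^3+\beta x$ if $p\geq5$, and $(\alpha x,\beta x)$ if $p=3$. Here $\alpha\neq0$. Translating $z$ by $c$ changes $\beta$ by $2\alpha c$, $\frac32\alpha c$ and $-\alpha^3c$, respectively. So the affine group is transitive on each family, and one example suffices for each $\chi$.

We use two cases of Laumon's stationary phase theorem for $\ol\Q_\ell$-sheaves (\cite[\S\S2.3--2.4]{La}, \cite[\S\S7.3--7.4]{Ka1}).
\begin{itemize}
\item The Fourier transform of a lisse rank one sheaf on $\A^1$ with Swan conductor $3$ is lisse of rank two on $\A^1$, with both slopes $\frac32$. We apply this to $\cL(z^3)$, or to $\cL([z])$ if $p=3$.
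\item For $\chi\neq1$, the Fourier transform of $\cL(z^2)\otimes\cK_\chi(z)$, extended by zero, is lisse of rank two on $\A^1$. At $\infty$ it is the sum of $\cK_{\chi^{-1}}(z)$ and a character of slope $2$.
\end{itemize}
Rank one sheaves on $\A^1$ have $p$-power order. The determinants above therefore have square roots, whose Swan conductors are at most $1$ in the first case and equal to $2$ in the second. Twist by the inverse square root and reduce a lattice modulo $\ell$. This gives the required local monodromy. The first system is irreducible already at $\infty$. The second is irreducible because neither of its local characters has $p$-power order.

If $\chi=1$, then $\cL(F)\oplus\cL(-F)$ has the given local monodromy, and Lemma \ref{Lrigid}(ii) excludes an irreducible system.
\end{proof}

\begin{prop}\label{Prigid}
An Airy or Weber system with trace field $\FF$ has monodromy group $SL_2(\FF)$, apart from two cases. For $p=5$, the Airy systems have projective monodromy group $A_5$. For $p=3$ and $\chi=-1\ne1$, the Weber systems have projective monodromy group $A_4$. Consequently, Theorem \ref{Tmain} holds when $u_r\leq2$.
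\end{prop}

\begin{proof}
If the projective group is $A_4$ or $A_5$, then the pair at $\infty$ is $(\Z/3,(2))$, $(\Z/5,(2))$ or $(D_5,(\frac32))$. The second is impossible: through $A_5\cong SL_2(4)$, it would give an irreducible system with $\ell=2$ and $\chi=1$.

For $p=3$, compose multiplication by $2$ on the elliptic curve $y^3-y=z^2$ with the function $z$. This is an $A_4$-cover with pair $(\Z/3,(2))$. For $p=5$, the Airy system with $\ell=2$ has trace field $\FF_4$, so it is an $A_5$-cover with pair $(D_5,(\frac32))$. Embed these groups irreducibly in $PSL_2(\Lambda)$, with $\ell$ odd in the case of $A_4$. By rigidity, we obtain the two stated cases.

The last assertion now follows from Lemmas \ref{Lrigid} and \ref{Lexist}. Note that $I\cong\Z/p$ means $\chi^2=1$, which allows $\chi\neq1$ only for $q$ odd.
\end{proof}

\section{Higher ramification filtrations}\label{Shigher}

\subsection{Deformation}
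The next result is an explicit form of the deformations of Harbater (\cite[Theorem 3.6]{Ha}), Pries (\cite{Pr2}) and Obus (\cite[Proposition 4.2]{Ob}).

\begin{prop}\label{Pdeform}
Suppose $(I_0,(v_1,\dots,v_{r_0}))$ occurs. Let $(I,(u_1,\dots,u_r))$ be admissible, with $I_0\subseteq I$ of index $p^{r-r_0}$ and $u_{r-r_0+i}\geq v_i$ for all $i$. Then $(I,(u_1,\dots,u_r))$ occurs.
\end{prop}

\begin{proof}
Let $\ol E$ realize the first pair, and let $(f_1,\dots,f_r)$ be its reduced vector, shifted to length $r$. Form $F$ by adding $tz^{u_i}$ to $f_i$ whenever $u_i>pu_{i-1}$, where $z^{1/2}=x$. Each $f_i$ has degree at most $u_i$ in $z$. By induction on $i$, the sheaf $E_0$ defined by \eqref{Ecyc} or \eqref{Edih}, with this $F$ and the tame part of $\ol E$, has jumps $u_i$. It is defined over $\FF_q$, as $L$ takes values in $\mu_{q-\epsilon}$. On $B=\{|z|\leq1\}$, the vector $F$ reduces to $(f_1,\dots,f_r)$. So Lemma \ref{Lpatch} applies with the single tail $\ol E$, and gives a local system with monodromy group $SL_2(q)$.
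\end{proof}

If $r\geq2$, then $u_r\geq p$ for cyclic $I$ and $u_r\geq p/2$ for dihedral $I$, with equality only when $r=2$. Hence every admissible pair with $u_r>2$ is obtained by Proposition \ref{Pdeform} either from $(D_3,(\frac52))$ or from a pair in the following table. The last two columns will be used in the construction.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
 &p&I&\Sigma&F&c\\ \hline
1&\geq5&\Z/pm&(3)&t^{-2}(z^3-3z)&1\\
2&3&\Z/3m&(4)&t^{-2}(z^4+z^2)&1\\
3&3&\Z/9m&(1,3)&(t^{-2}z,\,-t^{-6}z)&3\\
4&\geq7&D_p&(\frac52)&t^{-6}(3x^5-5x^3)&3\\
5&5&D_5&(\frac72)&t^{-6}(3x^7-7x^3)&3\\
6&5&D_{25}&(\frac12,\frac52)&(t^{-6}x,\,-\frac13t^{-30}x^3)&15
\end{array}
\]

\subsection{Explicit equations}
We first deal with $PSL_2(8)$. Since $G$ is simple, pulling back a $G$-cover by a map of degree $2$ or $3$ preserves the Galois group. The use of wild pullback to shrink inertia is due to Kumar (\cite{Ku}).

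\begin{lemma}\label{Leight}
For $p=3$ and $q=8$, the pairs $(D_3,(\frac72))$ and $(\Z/3,(4))$ occur.
\end{lemma}

\begin{proof}
The Airy systems have group $SL_2(8)$ by Proposition \ref{Prigid}. We use the following observation. Let $F=(g^3-g,f_2)$ be a vector of Laurent series at $\infty$, with $\deg g\leq1$ and $\deg f_2\leq9$. Then $F-[g^3]+[g]=Vf$, where $\deg f\leq9$ and $df=\omega(F)+g^2dg$. So the terms of $f$ of degrees $4,5,7,8$ can be read off from $\omega(F)$. The other terms contribute at most $2$ to the conductor.

Pull back the Airy system with vector $[x]$ by $z\mapsto z^3+z^2$. Its vector becomes $[y]$, where $y=(z^3+z^2)^{1/2}=x^3-x+O(1/x)$. Since $\omega([y])=(-x^6+\cdots)dx$, we obtain $(D_3,(\frac72))$.

For the second pair, put $z_0=1+t$ and $\kappa=(z_0^4+z_0^2-1)/(z_0^2-1)$, so that $|\kappa|>1$. Consider the double cover $\pi$ and the vector $F$ given by
\[
y^2=Q(z)=z^4+z^2-\kappa z_0z+\kappa-1,\qquad F=\Big(zy,\ y^3\Big(z+\frac{\kappa}{z-z_0}\Big)\Big).
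\]
As $Q(z_0)=0$, the entries of $F$ are regular on the affine curve. Above $\infty$ we have $zy=\pm(z^3-z)+O(1)$ and
\[
\omega(F)=\Big(\kappa z^2-\kappa z_0z+\kappa-1-\frac{\kappa Q}{(z-z_0)^2}\Big)y\,dz=O(z^2)\,dz .
\]
So at $\infty$, the sheaf $E_0=\pi_*\cL(F)$ has inertia of order dividing $3$ and conductor at most $2$.

The other three roots $z_i$ of $Q$ have absolute value $|\kappa|^{1/3}$. From $Q-zQ'=\kappa-1-z^2$ we get $|Q'(z_i)|=|\kappa|^{2/3}$. Put $w=z_i^2Q'(z_i)(z-z_i)$. On the disc $|w|\leq1$, the linear term dominates the expansion of $Q$ at $z_i$, and $F$ reduces to $(\sqrt w,0)$. Patch Airy systems into these three discs, over $\FF_8$. The resulting $G$-cover is branched only at $\infty$ and, with index $2$, at $z_0$. Its pullback by $z\mapsto z_0+z^2$ is a one-point cover with inertia $\Z/3$ and conductor at most $4$. We conclude by Proposition \ref{Pdeform}.
\end{proof}

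\begin{prop}\label{Ptable}
Every admissible pair in the table occurs.
\end{prop}

\begin{proof}
In rows 1--3, substitute $z=\pm1+t^cw$. By \eqref{Eadd}, after subtracting a constant vector, $F$ reduces to $\pm3w^2$, $w^2$ and $V(\pm w^2)$, respectively. For $\chi_1,\chi_2\in\mu_h$, let
\[
E_0=L\oplus L^{-1},\qquad L=\cL(F)\otimes\cK_{\chi_1}(z-1)\otimes\cK_{\chi_2}(z+1).
\]
Patch a Weber system into each of the two discs $|w|\leq1$ for which $\chi_i\neq1$. We obtain a local system on $\A^1_K$, defined over $\FF_q$, with filtration $\Sigma$ and with $\chi=\chi_1\chi_2$ at $\infty$.

In rows 4--6, the substitution $x=1+t^cw$ similarly gives $15w^2$, $2w^2$ and $V(w^2)$. The substitution $x=t^{2c/3}\xi$ gives $-5\xi^3$, $-7\xi^3$ and $V(-\xi^3/3)$. For $1\neq\chi_1\in\mu_h$, let
\begin{equation}\label{Eouter}
E_0=\pi_*\Big(\cL(F)\otimes\cK_{-1}(x)\otimes\cK_{\chi_1}\Big(\frac{x-1}{x+1}\Big)\Big).
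\end{equation}
Patch in an Airy system at $z=0$ and a Weber system at $z=1$. Again we obtain a local system on $\A^1_K$, defined over $\FF_q$, with filtration $\Sigma$. It remains to make the monodromy group all of $SL_2(q)$.

\emph{Case 1: $h>1$ and $(p,h)\neq(3,2)$.} Take $\chi_1$ of order $h$. By Lemma \ref{Lnum} and Proposition \ref{Prigid}, the corresponding Weber system already has group $SL_2(q)$. In rows 1--3, varying $\chi_2$ gives every $m$.

In the remaining cases $m=1$.

\emph{Case 2: $h=1$ and $p\geq5$.} Here $q$ is even, and the Airy system has trace field $\FF_q$ by Lemma \ref{Lnum}. If $p=5$, this forces $q=4$. So $(D_p,(\frac32))$ occurs, and pulling back by $z\mapsto z^2$ gives $(\Z/p,(3))$. Now apply Proposition \ref{Pdeform}.

\emph{Case 3: $p=3$ and $h\leq2$.} By Lemma \ref{Lnum}, either $q\in\{4,8\}$, or $q$ is prime and $h=2$. If $a\geq2$, the Airy system therefore has group $SL_2(q)$, and its pullback by $z\mapsto z^2$ gives row 3. For row 2, Lemma \ref{Leight} and the isomorphism $PSL_2(4)\cong PSL_2(5)$ let us assume that $q$ is prime.

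Take $\chi_1=\chi_2=-1$. The projective monodromy group contains the groups $A,A'\cong A_4$ of the two tails, which share a subgroup $P$ of order $3$. By changing the second patching isomorphism, we can conjugate $A'$ by any element of the centralizer of $P$ in $PGL_2(q)$, which has order $q-\epsilon$. The normalizer of $A'$ is $S_4$, so there are $(q-\epsilon)/3$ such conjugates. By Dickson's classification, $\langle A,A'\rangle$ is $A$, a copy of $A_5$, or $G$. If $q\in\{5,7\}$, there are two conjugates, and any $A'\neq A$ gives $G$. Otherwise there are at least six. The group $A$ lies in at most two copies of $A_5$, and each of these has just one other $A_4$ containing $P$. So at most three conjugates fail to give $G$.
\end{proof}

\section{Conductor $5/2$ in characteristic $3$}\label{Sthree}

Throughout this section $p=3$. We prove the following.

\begin{theorem}\label{Tthree}
The pair $(D_3,(\frac52))$ occurs if and only if $q\neq8$.
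\end{theorem}

Up to an affine change of $z$, there is only one local monodromy of this type, so we cannot make it degenerate as in \S\ref{Shigher}. We place it instead in a family with inertia group $D_9$ and parameter $s$. We construct covers when $|s|$ is large, and bound the number that are lost as $s\to0$.

\subsection{Stable reduction and the auxiliary cover}\label{Saux}
We adapt Raynaud's auxiliary cover (\cite[\S3]{Ra2}); see \cite{Pr1} for related arguments in equal characteristic.

\begin{prop}\label{Pdecomp}
Let $E$ be a nontrivial local system on $\A^1_K$ of conductor $\sigma$. There are disjoint closed discs $B_1,\dots,B_j$ with the following properties. On their complement $U$, the monodromy group of $E$ normalizes a subgroup of order $p$. On $B_i$, the system $E$ has an indecomposable tail $\ol E_i$, of conductor $\sigma_i\geq\frac32$. Finally,
\[
\sum_i(\sigma_i-1)\leq\sigma-1 .
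\]
\end{prop}

\begin{proof}
Let $Y\to\PP^1_K$ be the Galois cover defined by $E$. Choose an equivariant semistable model in which the points above $\infty$ specialize to distinct smooth points. Its quotient is a semistable model of $\PP^1$ (\cite[Proposition 10.3.48]{Li}). Both special fibers are reduced, so the generic inertia groups of the components are $p$-groups. Form the union of the specialization $\ol\infty$ of $\infty$ and the components of the quotient with nontrivial inertia. Let $Z$ be its connected component through $\ol\infty$, and let $Z'$ be a connected component of the preimage of $Z$.

If $Z$ is a point, the stabilizer of $Z'$ is an inertia group above $\infty$. Otherwise, consider two components of $Z'$ that meet. Their inertia groups normalize each other. They thus generate a $p$-subgroup of $SL_2(\Lambda)$, which is cyclic, so they have the same subgroup of order $p$. In either case the stabilizer of $Z'$ normalizes a subgroup of order $p$. Over the tube of $Z$, the cover is induced from this stabilizer.

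The complement of the tube is a finite union of closed discs, and the cover is unramified at the generic point of the reduction of each. By purity of the branch locus, $E$ has a tail on each disc. The monodromy group of a decomposable tail equals its inertia group at $\infty$. So its disc can be added to $U$ without enlarging the monodromy group. The remaining tails have $\sigma_i\geq\frac32$ by Lemma \ref{Lrigid}(i).

An extension of $\Lambda$ by $\ol E_i$ splits at $\infty$, as one sees by taking invariants of wild inertia. By Lemma \ref{Lpatch}, any collection of such extensions can be patched to the split extension on $U$. So the image of $H^1(\A^1_K,E)$ in $\bigoplus H^1(B_i,E)$ contains the subspace $\bigoplus H^1(\A^1_k,\ol E_i)$. Lemma \ref{Lrigid}(i) now gives the inequality.
\end{proof}

Suppose $\sigma\notin\Z$. Choose points $z_i\in B_i$, and let $\pi:C\to\A^1$ be the affine curve
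\[
y^2=Q(z)=\prod_{\sigma_i\notin\Z}(z-z_i).
\]
On $U$, the monodromy lies in the normalizer of a torus and defines a double cover. Patching shows that this is the restriction of $C$. In particular, $\deg Q$ is odd. We have $E|_U=\pi_*L$, and the involution of $C$ inverts $L$.

Above $\partial B_i$, the $p$-part of $L$ is given, up to sign, by the reduced vector of $\ol E_i$ in a coordinate centered at $z_i$. This vector extends it across the preimage of $B_i$. By GAGA we obtain an odd class $\theta\in H^1(C,\Q_p/\Z_p)$, the \emph{auxiliary class}. Likewise, the prime-to-$p$ part of $L$ extends to an algebraic sheaf $L'$, ramified only above $\infty$ and the $z_i$. Given a vector $F$ describing $E$ at $\infty$, we choose between $L$ and $L^{-1}$ so that $\theta\sim F$ there.

\subsection{Norms of Witt vectors}
We work on a closed disc or a circle with coordinate $v$, or on an affinoid
\[
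C_R=\{y^2=z(z-z_2)(z-z_3),\ |z|\leq R\},\qquad R=\max(|z_2|,|z_3|).
\]
The supremum norm is multiplicative. We extend it to differentials by $|dv/v|=1$ and $|dz/z|=1$, respectively. Following the Brylinski--Kato filtration (\cite{Kat}), put $\|F\|=\max_i|f_i|^{3^{r-i}}$. This is ultrametric for Witt addition, and $|\omega(F)|\leq\|F\|$.

Call $F$ \emph{reduced} if its entries are finite linear combinations of the $v^j$ with $3\nmid j$. On the cubic, we use instead $y$ and those monomials $z^i$, $z^iy$ whose pole order at $\infty$ is prime to $3$. These functions and their iterated cubes have each pole order $\geq2$ exactly once. Working entry by entry, we see that every class on the affine cubic has a reduced representative. The same holds on a closed disc or annulus, where we first discard the terms of norm less than $1$. An odd class has an odd reduced representative.

\begin{lemma}\label{Lnorm}
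\begin{itemize}
\item[(i)] If $F$ is reduced, then $|\omega(F)|=\|F\|$.
\item[(ii)] If $F\sim F'$ and $\Delta\geq\max(1,\|F\|,\|F'\|)$, then $|\omega(F)-\omega(F')|\leq\Delta^{1/3}$.
\item[(iii)] If $F$ is reduced and $F\sim F'$, then $\|F\|\leq\max(1,\|F'\|)$. In particular, if a class on a disc is pulled back from $\A^1_k$, then a reduced representative has norm at most $1$ and reduces to the reduced vector over $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiplying by a Teichm\"uller constant, assume $\|F\|=1$. Let $\bar f_i$ be the first nonzero entry of the reduction. Then $d\bar f_i\neq0$. On the cubic, this is because $\bar f_i$ either has pole order prime to $3$ or is a combination of $y$ and $z$, and the reduction of the cubic polynomial is not a cube. The $(r-i)$th power of the Cartier operator sends the reduction of $\omega(F)$ to $d\bar f_i$, so that reduction is nonzero.

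(ii) Write $F-F'=\operatorname{Frob}(H)-H$. If $\|H\|>1$, the right side has norm $\|H\|^3$. So $\|H\|\leq\Delta^{1/3}$, and $\omega(F)-\omega(F')=-\omega(H)$.

(iii) Otherwise, (ii) with $\Delta=\|F\|$ would contradict (i).
\end{proof}

\subsection{A family of local monodromies}
Let $F_{s,b}=(sx,\,x^5+bx)$ and $\tau_c(z)=z+c$. The translation $\tau_c$ sends $x$ to $x-c/x+O(x^{-3})$ and $x^5$ to $x^5+cx^3+O(1/x)$. Using \eqref{Eadd}, we find that at $\infty$
\begin{equation}\label{Etrans}
\tau_c^*F_{s,b}\sim F_{s,b+e(c)},\quad\text{where } e(c)=c^{1/3}-s^3c,\qquad\text{and}\qquad 3F_{s,b}\sim V(sx).
\end{equation}
For $s\neq0$, the additive map $e$ has kernel $\{0,\pm s^{-9/2}\}$. For $s\in K^\times$, let $\cX(s)$ be the set of isomorphism classes of local systems on $\A^1_K$ with local monodromy \eqref{Edih} given by $F_{s,0}$. Let $\cX_0$ be the corresponding set over $k$ for the vector $x^5$.

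Let $E\in\cX(s)$. By \S\ref{Saux}, the conductors of its tails are
\[
(\tfrac52),\qquad(\tfrac32),\qquad(\tfrac32,2),\qquad\text{or}\qquad(\tfrac32,\tfrac32,\tfrac32).
\]
We call this list the \emph{type} of the decomposition. In the first three types, move the origin to $z_1$. Then $C$ is the $x$-line, and $\theta$ is the class of $F_{s,e(z_1)}$. Applying Lemma \ref{Lnorm}(iii) above $B_1$ gives the following.
\begin{equation}\label{Etypes}
\begin{aligned}
&\text{Type }(\tfrac52):&&|s|\leq1,\ \ |e(z_1)|\leq1,\ \text{ and $B_1$ has radius }1.\\
&\text{Types }(\tfrac32),\ (\tfrac32,2):&&|s|>1,\ \text{ and $B_1$ has radius }|s|^{-2}.
\end{aligned}
\end{equation}
The last type takes more work.

\begin{lemma}\label{Lelliptic}
Suppose $E\in\cX(s)$ has type $(\frac32,\frac32,\frac32)$. If $|s|\leq1$, then $9\theta=0$. If $9\theta=0$, then $|s|<1$ and
\[
B_1\cup B_2\cup B_3=\{z:\ |e(z)+s^{-9}|\leq|s|\},
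\]
each disc having radius $|s|^3$.
\end{lemma}

\begin{proof}
Put $b=e(z_1)$ and move the origin to $z_1$. Then $\theta\sim F_{s,b}$ at $\infty$, and $Q=z^3+\alpha z^2+\beta z$. Let $F$ be an odd reduced representative of $\theta$ on $C$, with nonzero first entry, and let $\Delta$ be its norm on $C_R$. Write $\omega(F)=g(z)\,dz/y$ with $g$ a polynomial. For the Gauss norm of radius $R$, Lemma \ref{Lnorm}(i) gives $|g|=\Delta R^{1/2}$. Call a polynomial \emph{negligible} if its norm is at most $\Delta^{1/3}R^{1/2}$.

\emph{Step 1: the branch points.} Take a closed disc of radius $|\rho|$ that contains at least two of the $B_i$, and in which $z_i$ is the only root of $Q$ in its residue class. Let $F'$ represent $\theta$ above this disc, and put $\Delta'=\max(1,\|F'\|)$ and $v^2=(z-z_i)/\rho$. We claim that
\begin{equation}\label{Eroot}
\Delta'>1\qquad\text{and}\qquad\big|(\omega(F')/dv)(0)\big|\leq\Delta'^{1/3}.
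\end{equation}
Let $|v|\leq\eta_0$ be the preimage of $B_i$, and let $\eta_0<\eta<1$. Choose a reduced representative $H$ on $|v|\leq\eta$, and write $\omega(H)=\sum c_jv^j\,dv/v$. By Lemma \ref{Lnorm}(iii), $|c_3|\eta^3\leq\Delta'$. The vector of the tail has the form $(\alpha_i\xi,\beta_i\xi)$ with $\alpha_i\neq0$, so the same lemma gives $|c_1|\eta_0\leq1=|c_3|\eta_0^3$. Hence $\Delta'>1$ and $|c_1|\eta\leq\Delta'^{1/3}$. Now apply Lemma \ref{Lnorm}(ii) and let $\eta\to1$.

In particular, $\Delta>1$, and $g(z_i)$ is negligible whenever $z_i$ is at distance $R$ from both other roots.

\emph{Step 2: infinity.} Let $R'>R$. The class $\theta-F_{s,b}$ is unramified at $\infty$, so above $|z|\geq R'$ it has a representative $H$ that is reduced in $1/x$. The form $\omega(F_{s,b})=(2x^5+s^3x^3+bx)\,dx/x$ has only positive exponents, and $\omega(H)$ has only negative ones. Hence $F_{s,b}+H$ satisfies the equality of Lemma \ref{Lnorm}(i) on the circle above $|z|=R'$, and therefore also the inequality of (iii). Apply (ii) to $F$ and $F_{s,b}+H$ on this circle, and let $R'\to R$. We find that the terms of $\omega(F)$ with positive exponent agree with $\omega(F_{s,b})$, up to terms of norm at most $\Delta^{1/3}$. Since $y=x^3(1-\alpha/z+\cdots)$, this gives
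\begin{equation}\label{Eg}
g=z^3-(s^3+\alpha)z^2+g_1z+g_0+(\text{negligible}).
\end{equation}
In particular, the normalized reduction $\bar g$ of $g$ has degree at most $3$.

\emph{Step 3: the roots are equidistant.} If not, we may assume the discs were numbered so that $R_0=|z_2-z_3|<R$. The preimage of $|z-z_2|<R$ is the annulus $R_0/R<|v|<R/R_0$, where
\[
z=\tfrac12(z_2+z_3)+\tfrac14(z_2-z_3)(v+v^{-1}).
\]
Let $\eta$ be slightly less than $R/R_0$. Choose an odd reduced representative $H$ on $\eta^{-1}\leq|v|\leq\eta$, and write $\omega(H)=\sum c_jv^j\,dv/v$. Then $c_{-j}=c_j$. Also $c_0=0$, since a power of the Cartier operator kills $\omega(H)$.

By \eqref{Eroot}, the normalized reduction of $\omega(H)$ on $|v|=1$ vanishes at $v=\pm1$. No nonzero combination of $v+v^{-1}$ and $v^2+v^{-2}$ does so. Thus $\max|c_j|$ is attained at some $j\geq3$, and on $|v|=\eta$ the largest terms of $\omega(H)$ have exponent at least $3$. On that circle $|\omega(F)|$ is close to $\Delta$, so by Lemma \ref{Lnorm} the same is true of $\omega(F)$. This means that $\bar g$ vanishes to order at least $3$ at $\bar z_2$. It also vanishes at $\bar z_1$ by Step 1, contradicting $\deg\bar g\le3$.

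All three values $g(z_i)$ are therefore negligible. By \eqref{Eg} and interpolation, so is $g-Q$. Comparing norms and coefficients of $z^2$, we get
\begin{equation}\label{Ealpha}
\Delta=R^{5/2},\qquad R>1,\qquad|\alpha-s^3|\leq R^{-2/3}.
\end{equation}

\emph{Step 4: the order of $\theta$.} The vector $F$ has length $r\geq2$, and its first entry has conductor at most $1$ at $\infty$. This entry is thus $\lambda y$ with $\lambda\ne0$, and at $\infty$
\begin{equation}\label{Elambda}
\lambda y\sim(\lambda^{1/3}-\alpha\lambda)x .
\end{equation}
Suppose $|s|\leq1$ and $r\geq3$. Then $\lambda y$ is unramified at $\infty$, so $\lambda^2\alpha^3=1$. By \eqref{Ealpha}, $|\alpha|\leq1$, so $|\lambda|\geq1$. Hence $\Delta\geq|\lambda y|^9\geq R^{27/2}$, contradicting \eqref{Ealpha}. This proves the first assertion.

\emph{Step 5: the discs.} Suppose $r=2$, and write $F=(\lambda y,\gamma(z)y)$. Then $s=\lambda^{1/3}-\alpha\lambda$. The class of $\gamma y$ is $\theta-[\lambda y]$, which has conductor at most $9$ at $\infty$. As $F$ is reduced, $\deg\gamma\leq2$. At $z_i$ we have $\omega(F)=\gamma(z_i)\,dy$, so \eqref{Eroot} and interpolation give $|\gamma|\leq R^{-2/3}$. Thus, up to norm $\Delta^{1/3}$, the form $\omega(F)$ equals both $y\,dz$ and $\lambda^3y^2dy=\lambda^3(\alpha z-\beta)y\,dz$. That is,
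\begin{equation}\label{Eclose}
|\lambda^3(\alpha z-\beta)-1|\leq R^{-5/3}.
\end{equation}
Since $|\beta|=R^2$, we get $|\lambda|=R^{-2/3}$, $|\alpha|\leq R^{-2/3}$ and $|s|=R^{-2/9}<1$. By Lemma \ref{Lnorm}(iii), $|\lambda y|=1$ above $B_i$. So $B_i$ has radius $R^{-2/3}=|s|^3$.

We may now move $z_2$ and $z_3$ within their discs. By Step 4, everything above applies to each new choice. First move $z_2$ so that $\alpha=0$. Then $\lambda=s^3$ and $\beta=-z_2^2$, and \eqref{Eclose} shows that $B_2$ and $B_3$ contain the points $\pm s^{-9/2}$. Take these as $z_2$ and $z_3$. Then $\beta=-s^{-9}$ and $y=x^3-\beta x^{-1}+\beta^2x^{-5}+\cdots$, so \eqref{Eadd} gives $[s^3y]\sim F_{s,-s^{-9}}$ at $\infty$. Hence $\gamma$ is a constant, with $\gamma^{1/3}=b+s^{-9}$, and so $|b+s^{-9}|\leq|s|$. In the present coordinate, the union of the discs is $\{|e(z)|\leq|s|\}$. Returning to the original coordinate gives the result.
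\end{proof}

\subsection{Counting covers}
Let $\phi$ be the operation on local systems induced by the $\ell$th power map of $\Lambda$. The period of an irreducible local system under $\phi$ is the degree of its trace field over $\FF_\ell$. Choose the sign in $\ell^*=\pm\ell$ so that $\ell^*=1+3j$ with $j\in\Z$. By \eqref{Etrans}, $\ell^*F_{s,0}\sim F_{s,js}$. So for any $c$ with $e(c)=-js$,
\[
\Phi=\tau_c^*\circ\phi
\]
is a permutation of $\cX(s)$. For $s=t$ we take the solution with $|c|\leq|t|^3$.

The automorphism $t\mapsto1/t$ of $k(t)$ extends to an automorphism of the abstract field $K$. It identifies $\cX(t)$ with $\cX(1/t)$, and we define $\Phi$ on $\cX(1/t)$ using the image of $c$. We can therefore study one set with two absolute values.

Let $S=\Lambda^\times$, and let $S'\subset S$ be the subgroup of elements of order prime to $3$. Let $\Phi$ act on $S$ by the $\ell^*$th power, on $\cX_0$ by $\phi$, and on $\ker e$ trivially.

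\begin{lemma}\label{Lsmall}
There is a $\Phi$-equivariant injection $\ker e\times\cX_0\to\cX(t)$. The complement of its image embeds $\Phi$-equivariantly in $S'\times S'$.
\end{lemma}

\begin{proof}
Given $(z_1,\ol E)$, take the sheaf \eqref{Edih} with vector $F_{t,0}$ and $x^2=z-z_1$, and patch $\ol E$ into the disc $|z-z_1|\leq1$. The sheaf is irreducible on the boundary annulus, so the result does not depend on the patching isomorphism. Among the three unit discs centered on $\ker e$, only this one has monodromy not contained in the normalizer of a torus. Hence the map is injective. It is equivariant because $|c|<1$.

The set $\{|e(z)|\leq1\}$ is the union of these three unit discs. So by \eqref{Etypes}, an element $E$ outside the image has type $(\frac32,\frac32,\frac32)$. By Lemma \ref{Lelliptic}, its discs do not depend on $E$, and we can take the $z_i$ to be the roots of $e(z)=-t^{-9}$. Then $\alpha=0$. By \eqref{Elambda}, no nonzero odd class on $C$ is unramified at $\infty$, so $\theta$ does not depend on $E$ either.

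Write $L'=\cK_{-1}(y)\otimes M$. Then $M$ is an unramified character, of order prime to $3$, on the elliptic curve completing $C$. Such characters form a group isomorphic to $S'\times S'$. The character $M$ determines $E|_U$. It then determines $E$, because the tails are rigid and are irreducible on the $\partial B_i$.

Finally, $\tau_c$ preserves each $B_i$, since $|c|\leq|t|^3$. It lifts to the part of $C$ above $U$. On the complement of the residue discs of the four ramification points, the lift reduces to the identity, and so it fixes $L'$. Hence $\Phi$ replaces $M$ by $M^{\ell^*}$.
\end{proof}

\begin{lemma}\label{Llarge}
There is a $\Phi$-equivariant injection $(S'\setminus\{1\})\times S\to\cX(1/t)$.
\end{lemma}

\begin{proof}
Let $s=1/t$ and $x_0^2=s^3$. Under $x=\xi/s$, the vector $F_{s,0}$ reduces to $(\xi,0)$. Under $x=x_0+x_0^{-3/2}w$, it reduces to $(0,-w^2)$ after subtracting a constant vector. The corresponding discs $B_1$ and $B_2$ in the $z$-line have radii $|s|^{-2}$ and $|s|^{-3/4}$. For $\chi\in S'\setminus\{1\}$, let $\cW_\chi\subset\cX(s)$ be the set of systems obtained, as in \eqref{Eouter}, by patching an Airy and a Weber system into
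\[
\pi_*\Big(\cL(F_{s,0})\otimes\cK_{-1}(x)\otimes\cK_\chi\Big(\frac{x-x_0}{x+x_0}\Big)\Big).
\]
These sets are disjoint. The three pieces, and the sheaf on $\partial B_1$, have only scalar automorphisms. The sheaf on $\partial B_2$ is a sum of two distinct characters, indexed by $\pm x_0$. So $\cW_\chi$ is a torsor under $S$, which acts by rescaling the patching isomorphism on the summand for $x_0$.

Every solution of $e(c)=-js$ has $|c|\leq|s|^{-2}$. Thus $\tau_c$ preserves $B_1$ and $B_2$, and its lift $x\mapsto x(1+c/z)^{1/2}$ preserves each annulus above $\partial B_2$. For $E\in\cW_\chi$, the system $\Phi E$ therefore has Airy and Weber tails on the same discs. Its auxiliary class is determined by its germ at $\infty$, and so is $F_{s,0}$. It follows that $\Phi E\in\cW_{\chi^{\ell^*}}$. Moreover, $\Phi(\mu E)=\mu^{\ell^*}\Phi(E)$ for $\mu\in S$, since $\phi$ raises scalars to the $\ell$th power, and the two summands are exchanged when $\ell^*=-\ell$.

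If $\chi$ has period $d$, then $\Phi^d$ has a fixed point in $\cW_\chi$, because the $((\ell^*)^d-1)$th power map of $S$ is surjective. Choose one such point for each orbit of $\chi$. These points and their images under $\Phi$ trivialize the torsors equivariantly.
\end{proof}

\begin{lemma}\label{Lico}
There is a one-point $A_5$-cover with pair $(D_3,(\frac52))$. At most two elements of $\cX_0$ have projective monodromy group $A_5$.
\end{lemma}

\begin{proof}
Consider an $A_5$-cover with pair $(D_3,(\sigma))$. Its subcover of degree $5$ has ramification indices $3$ and $2$ above $\infty$, and its different has degree $2\sigma+3$. So it has genus $0$ exactly when $\sigma=\frac52$. In that case $z$ is a Laurent polynomial in $v$, with poles of orders $3$ and $2$ and no critical points. This forces $z=v^3+v^{-2}$, up to scaling $v$ and an affine change of $z$. Conversely, the group of this map is a transitive quasi-$3$ subgroup of $S_5$, and hence is $A_5$.

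The cover is invariant under $z\mapsto\zeta z$ for $\zeta^5=1$. After scaling $z$, its vector is therefore $x^5$. By \eqref{Etrans}, no other affine map preserves the local extension. So there is only one $A_5$-cover with this local extension. Finally, $A_5$ has at most two embeddings in $PSL_2(\Lambda)$ up to conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tthree}]
For $q=4,5$, use Lemma \ref{Lico}. Suppose $q\geq7$ and $q\neq8$. Write $P(X)$ for the number of elements of period exactly $n$ in a $\Phi$-set $X$, and put $N=P(S'\setminus\{1\})$. The fixed points of $\Phi^n$ on $S$ form $\mu_{q-\epsilon}$. By Lemma \ref{Lnum}, $h>1$ and a generator of $\mu_h$ has period $n$. So $N\geq1$. Lemmas \ref{Lsmall} and \ref{Llarge} give
\begin{align*}
3P(\cX_0)&\geq P\big((S'\setminus\{1\})\times S\big)-P(S'\times S')\\
&=P\big((S'\setminus\{1\})\times(S\setminus S')\big)-P(S')\ \geq\ N(q-\epsilon-h)-N-1 .
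\end{align*}
For $q=11,13$ we have $h=4$ and $N=3$, and the bound is $20$. For $q\geq16$ it is at least $\frac23(q-\epsilon)-2\geq8$. In these cases more than two elements of $\cX_0$ have trace field $\FF_q$. By Lemma \ref{Lico}, one of them has projective group other than $A_5$. For $q=7$ the bound is $2$, and $PSL_2(7)$ contains no $A_5$. Elements of $\cX_0$ are irreducible, and $A_4$ contains no $D_3$. So in every case Dickson's classification gives an element with group $SL_2(q)$.

Now let $q=8$, and suppose the pair occurs. After an affine change of $z$, we get $\ol E\in\cX_0$ with group $SL_2(8)$. The image of $(0,\ol E)$ in $\cX(t)$ is defined over $\FF_8$, by Lemma \ref{Lpatch}. By the injectivity in Lemma \ref{Lsmall}, it is not invariant under translation by $\ker e$. Passing to $s=1/t$, we obtain $E\in\cX(s)$ with the same two properties.

The $3$-Sylow subgroups of $SL_2(8)$ have order $9$, so $9\theta=0$. As $|s|>1$, \eqref{Etypes} and Lemma \ref{Lelliptic} exclude the types $(\frac52)$ and $(\frac32,\frac32,\frac32)$. Since $h=1$, a tail of conductor $2$ would have $\chi=1$, and would be reducible by Lemma \ref{Lexist}. It would then be decomposable, because no nontrivial $2$-subgroup of $SL_2(8)$ is normalized by an element of order $3$.

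So $E$ has type $(\frac32)$. Such a system is determined by its local monodromy at $\infty$ and its disc $B_1$: these determine $E|_U$, and the tail is rigid and irreducible on $\partial B_1$. But $B_1$ has radius $|s|^{-2}>|s|^{-9/2}$, so translation by $\ker e$ preserves both data. Hence $E$ is invariant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Proposition \ref{Prigid} covers $u_r\leq2$. For $u_r>2$, combine Propositions \ref{Pdeform} and \ref{Ptable} with Theorem \ref{Tthree}. This leaves the dihedral pairs other than $(D_3,(\frac52))$ for $(p,q)=(3,8)$. These follow by Proposition \ref{Pdeform} from $(D_3,(\frac72))$ and $(D_9,(\frac12,\frac32))$, which occur by Lemma \ref{Leight} and Proposition \ref{Prigid}.
\end{proof}

\section{The case $q=p$}\label{Sdef}

Let $G=PSL_2(p)$ with $p\geq5$. Here $I\cong\Z/p\rtimes\Z/m$, where $m$ divides $\frac{p-1}2$ and the action is faithful. By \cite[Theorem 1.1]{OP}, the pair $(I,(\sigma))$ is admissible exactly when $\sigma>0$ has denominator $m$ and numerator prime to $p$. In particular, $d=\frac{p-1}2\langle\sigma\rangle$ is an integer with $1\leq d\leq\frac{p-1}2$.

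\begin{proof}[Proof of Theorem \ref{Tdef}]
For existence we use the Serre--Abhyankar cover $\PP^1\to\PP^1/G$. It has one tame branch point, of index $\frac{p+1}2$, which we place at $0$. Its other branch point is wild, of conductor $\frac2{p-1}$, and we place it at $\infty$. The pullback by $z\mapsto z^{d(p+1)/2}$ is a one-point $G$-cover of conductor $\sigma_0=\frac{p+1}2\langle\sigma\rangle=d+\langle\sigma\rangle$. Its inertia group is $I$, since $\sigma_0$ has denominator $m$. By \cite[Proposition 4.2]{Ob}, which in this case is due to Pries (\cite{Pr2}), every admissible conductor in $\sigma_0+\Z_{\geq0}$ then occurs.

Conversely, suppose $(I,(\sigma))$ occurs, and lift the cover to an $SL_2(p)$-cover $Y\to\PP^1$. Let $M$ be the $k[z]$-module of equivariant morphisms from the affine part of $Y$ to $\A^2$. By \'etale descent, $M$ is free of rank two, and the determinant of a basis is a nonzero constant.

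Let $\Omega$ be the completion of $k(Y)$ at a point above $\infty$. Put $\Omega_0=k((1/z))$, and extend the degree function to $\Omega$ so that $\deg z=1$. We may assume that inertia acts on the vectors in $M\otimes\Omega_0\subset\Omega^2$ through lower triangular matrices. Then this space has an $\Omega_0$-basis
\[
e_1=(f^{-1},\,f^{-1}w),\qquad e_2=(0,\,f).
\]
Here $f$ is an eigenvector for inertia in the maximal tame subextension, and $w$ is an Artin--Schreier generator over that subextension, with $w^p-w\in f^2\Omega_0$. Multiplying $f$ by a power of $z$, assume that $\nu=\deg f$ lies in $(0,1]$. Adding multiples of $e_2$ to $e_1$ changes $w$ by elements of $f^2\Omega_0$, and this lets us remove leading $p$th powers from $w^p-w$. So we may assume $\deg(w^p-w)=\sigma$. Thus $\deg w=\sigma/p$ and $\sigma\equiv2\nu\pmod\Z$.

Extend $M$ to a vector bundle on $\PP^1$ using the lattice
\[
\{c_1e_1+c_2e_2:\ \deg c_1\leq\nu-\sigma/p,\ \ \deg c_2\leq-\nu\}.
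\]
Since $\det(e_1,e_2)=1$, the bundle has degree $\lfloor\nu-\sigma/p\rfloor-1$. A global section is an equivariant morphism $Y\to\A^2$ without poles. It is constant, and hence zero. By Riemann--Roch, the degree is at most $-2$. Therefore
\[
\sigma>p\nu\geq\tfrac p2\langle\sigma\rangle .
\]
So the integer $\sigma-\frac{p+1}2\langle\sigma\rangle$ is greater than $-\frac12$, and is nonnegative.
\end{proof}

\end{document}
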